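\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the asymptotic stability of 2-domain walls\\
for the Landau-Lifshitz-Gilbert equation in a nanowire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a ferromagnetic nanowire with Dzyaloshinskii-Moriya interaction. C\^ote and Ferriere
proved that two distant domain walls, driven apart by an applied field, are asymptotically stable
under the Landau-Lifshitz-Gilbert flow, up to translations and rotations.

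We give a short proof of their theorem, with a wider range of fields and an explicit decay rate.
We estimate the defect in the first order equation of the walls. This defect solves a parabolic
equation with no zero mode, and the position and phase of each wall are given by an explicit
average. The proof uses no spectral theory, no expansion of the energy and no orthogonal
decomposition by the implicit function theorem.
\end{abstract}

\section{Introduction}

\subsection{The nanowire model and its domain walls}

Let $(e_1,e_2,e_3)$ be the canonical basis of $\R^3$. Fix $\alpha>0$ and $|\gamma|<1$, and set
$\Gamma=\sqrt{1-\gamma^2}$. A magnetization of the wire $\R e_1$ is a map $m:\R\to\mathbb S^2$,
with energy
\[
E(m)=\frac12\int_\R |\partial_xm|^2+2\gamma\,\partial_xm\cdot(e_1\wedge m)+(1-m_1^2)\dd x .
\]
In an applied field $h(t)e_1$, it evolves by the Landau-Lifshitz-Gilbert equation
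\begin{equation}\tag{LLG}\label{llg}
\begin{gathered}
\partial_tm=m\wedge H-\alpha\,m\wedge(m\wedge H),\\
H=\partial_{xx}m+2\gamma\,e_1\wedge\partial_xm-m_2e_2-m_3e_3+h(t)e_1 .
\end{gathered}
\end{equation}

Let $R_\phi$ be the rotation of angle $\phi$ about $e_1$. The equation is invariant under the
group of gauges $G=\R\times\R/2\pi\mathbb Z$, where $g=(y,\phi)$ acts by $g.w=R_\phi w(\cdot-y)$.
We write $|g|=|y|+\operatorname{dist}(\phi,2\pi\mathbb Z)$, and we denote by $G_{>L}$ and
$G_{<-L}$ the sets of gauges with $y>L$ and $y<-L$.

The static domain walls and their free gauges are
\begin{gather*}
w_*^\pm(x)=\Bigl(\pm\tanh\Gamma x,\ \frac{\cos\gamma x}{\cosh\Gamma x},\
-\frac{\sin\gamma x}{\cosh\Gamma x}\Bigr),\\
g_*^\pm(t)=\Bigl(\pm y_*(t),\ \bigl(-1\pm\tfrac{\alpha\gamma}{\Gamma}\bigr)\int_0^th\Bigr),
\qquad y_*(t)=-\frac\alpha\Gamma\int_0^th .
\end{gather*}
The maps $g_*^\pm(t).w_*^\pm$ solve \eqref{llg}, see \cite{GRS,CI}.\footnote{The walls of
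\cite{CF} carry a further sign $\sigma_2$. It is a rotation by $\pi$, which we absorb in the
gauges. The arXiv version of \cite{CF} misprints the sign of the third component of $w_*^+$ and
the index of the phase $\phi_*$. The formulas above are those which solve \eqref{llg}, and they
agree with \cite{CI}.}
For a pair of gauges $g=(g^+,g^-)$, the 2-domain wall profile is
\[
P(g)=g^+.w_*^++g^-.w_*^-+e_1 .
\]

\subsection{Function spaces and the Cauchy problem}

For $s\ge1$, let $\cH^s$ be the set of continuous maps $m:\R\to\mathbb S^2$ such that
\[
\|m\|_{\cH^s}=\|m_2\|_{L^2}+\|m_3\|_{L^2}+\|m\|_{\dot H^s}<\infty .
\]
The only result we import is local well-posedness.

\begin{theorem}[{\cite[Section 4]{CI}}]\label{th:lwp}
Let $h\in L^\infty(0,\infty)$, $s\ge1$ and $m_0\in\cH^s$. Then \eqref{llg} has a unique maximal
solution $m\in C([0,T_+),\cH^s)$ with $m(0)=m_0$. If $T_+<\infty$, then
$\|m(t)\|_{\cH^1}\to\infty$ as $t\uparrow T_+$. For each $T<T_+$, the map from the data to the
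solution in $C([0,T],\cH^s)$ is defined and continuous near $m_0$.
\end{theorem}

We use it with $s=1$ or $s=3$, for data in $e_1+H^s$. The limits at $\pm\infty$ are preserved by
the flow, since $\partial_tm\in L^\infty_{\rm loc}H^{-1}$. On magnetizations with both limits equal
to $e_1$, the topologies of $\cH^s$ and $H^s$ agree, because $m_1=(1-m_2^2-m_3^2)^{1/2}$ outside a
compact set. So the solution stays in $e_1+H^s$, and both continuity statements hold in $H^s$.
For $s=3$, the equation also gives $\partial_tm\in L^\infty_{\rm loc}H^1$, which justifies all the
computations below.

\subsection{The main result}

For $\gamma=0$, the stability of one wall was proved in \cite{CL} without field and in \cite{Jiz}
for constant fields of optimal size. The linear stability of precessing walls was studied in
\cite{GGRS}. C\^ote and Ignat \cite{CI} proved the asymptotic stability of one wall for
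$|\gamma|<1$ and small time dependent fields, and C\^ote and Ferriere \cite{CF} extended it to two
walls. We prove the following form of the latter result. Given $h$ and $\lambda>0$, set
\[
I_h=\int_0^\infty e^{-\Gamma y_*(t)}\dd t,\qquad
\kappa_0(t)=e^{-\Gamma y_*(t)}
+\Bigl(\int_0^te^{-2\lambda(t-s)}e^{-2\Gamma y_*(s)}\dd s\Bigr)^{1/2}.
\]

\begin{theorem}\label{th:main}
Let $0<h_0<\Gamma^2$ and $0<\lambda<\alpha(\Gamma^2-h_0)$. There are $\delta_0,C>0$, depending only
on $\alpha,\gamma,h_0,\lambda$, with the following property. Suppose that
\begin{equation}\label{hyp}
\|h\|_{L^\infty(0,\infty)}\le h_0,\qquad I_h<\infty,\qquad
L\ge L_0:=\frac1\Gamma\ln\frac{1+I_h}{\delta_0},
\end{equation}
and that $m_0\in\cH^1$ and $\zeta=(\zeta^+,\zeta^-)\in G_{>L}\times G_{<-L}$ satisfy
\[
\delta:=\|m_0-P(\zeta)\|_{H^1}\le\delta_0 .
\]
Then the solution $m$ of \eqref{llg} with data $m_0$ exists for all $t\ge0$. Moreover, there are
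Lipschitz gauges $g^\pm:[0,\infty)\to G$ and $g_\infty^\pm\in G$ such that, for all $t\ge0$,
\begin{align}
\|m(t)-P(g(t))\|_{H^1}
&\le C(\delta+e^{-\Gamma L})e^{-\lambda t}+Ce^{-\Gamma L}\kappa_0(t),\label{conv:m}\\
\sum_\pm|g^\pm(t)-g_*^\pm(t)-g_\infty^\pm|
&\le C(\delta+e^{-\Gamma L})e^{-\lambda t}+Ce^{-\Gamma L}\int_t^\infty\kappa_0(s)\dd s.
\label{conv:g}
\end{align}
\end{theorem}

This contains the main theorem of \cite{CF}. Indeed, let $q(r)=(1+|r|)e^{-\Gamma r}$. That theorem
assumes $\|h\|_{L^\infty}\le\delta_0$ and $\int_0^\infty\sqrt{q(2y_*)}<\infty$. It concludes
\eqref{conv:m}--\eqref{conv:g} for some $\lambda>0$, with $\sqrt{q(2L)}$ in place of
$e^{-\Gamma L}$, and with $q(2y_*(s))$ in place of $e^{-2\Gamma y_*(s)}$ in $\kappa_0$. Since
$e^{-\Gamma r}\le\sqrt{q(2r)}$, it follows from Theorem \ref{th:main} with $h_0=\Gamma^2/2$,
$\lambda=\alpha\Gamma^2/4$ and $\delta_0\le h_0$.

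The order of the quantifiers needs a comment. The statement in \cite{CF} lists its constants before
$h$, but the proof there chooses $L_0$, $\delta_0$ and $C$ in terms of $h$. Some dependence is
necessary: by Lemma \ref{lem:L0}, the statement is false if all of them are independent of $h$.
In Theorem \ref{th:main}, only $L_0$ depends on $h$.

\medskip

The proof in \cite{CF} modulates around $P(g)$ by the implicit function theorem. It then expands
the energy and its dissipation in frames attached to the two walls, and localizes the spectral gap
of the linearized operator. We replace these steps by two direct computations. After
normalization, the walls solve $\partial_xw=\pm(e_1-w_1w)$, and we work with the defects
\[
b^\pm=\partial_xm\mp(e_1-m_1m).
\]
They are defined without any choice of gauge. The first computation shows that $b^\pm$ solves an
exact parabolic equation whose potential is positive when $b^\pm$ is small. The second recovers the
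wall and its gauge from $b^\pm$, by integrating a first order equation in $x$.

Several ingredients come from earlier work. The defect is that of Bogomolny \cite{Bog}. The idea of
estimating it through its own evolution equation was used for equivariant harmonic maps by
Gustafson, Kang, Nakanishi and Tsai \cite{GKT,GNT}, building on \cite{CSU}. Compactly supported
conditions for fixing the parameters also appear in \cite{GNT}. Closest to our computation, Li,
Wang and Zhao \cite{LWZ} use the same field $b^+$ for one wall without damping or applied field,
and they obtain the case $\alpha=h=0$ of \eqref{eq:b} below. The rotation which removes $\gamma$ is
in \cite{CI}, and the complex form of \eqref{llg} in a conformal chart is classical \cite{LN}. The
use of wide cut-offs inside a bootstrap follows \cite{CF} and \cite{MMT}. What we add is the
localized estimate of the damped and forced defect, and the explicit gauge \eqref{def:g}.

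Section \ref{sec:stab} states these two results and deduces the theorem from them. They are proved
in Sections \ref{sec:defect} and \ref{sec:gauge}.

\subsection{On the hypotheses on the applied field}

The first lemma shows that \eqref{conv:m} and \eqref{conv:g} are convergence statements.

\begin{lem}\label{lem:kappa}
If $\|h\|_{L^\infty}\le h_0$ and $I_h<\infty$, then $\kappa_0(t)\to0$ as $t\to\infty$, and
\[
\sup_{t\ge0}\kappa_0(t)+\int_0^\infty\kappa_0(t)\dd t\le C(1+I_h),\qquad C=C(\alpha,h_0,\lambda).
\]
\end{lem}

\begin{proof}
Fix $t$ and let $F(s)=e^{-\lambda(t-s)-\Gamma y_*(s)}$ on $[0,t]$. Since
$|F'|\le(\lambda+\alpha h_0)F$, we have $\sup F\le e^{-\lambda t}+C\int_0^tF$. Hence
\[
\kappa_0(t)=F(t)+\|F\|_{L^2(0,t)}\le2\sup F+\int_0^tF
\le2e^{-\lambda t}+C\int_0^te^{-\lambda(t-s)}e^{-\Gamma y_*(s)}\dd s .
\]
The last integral is at most $I_h$ and tends to $0$ by dominated convergence. Its integral over
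$t\ge0$ is $I_h/\lambda$.
\end{proof}

The second lemma is not used in the proof of the theorem. It shows that $L_0$ has to depend
on~$h$.

\begin{lem}\label{lem:L0}
For any $L,\delta_0>0$, there are $\zeta\in G_{>L}\times G_{<-L}$ and $m_0\in\cH^3$ with
$\|m_0-P(\zeta)\|_{H^1}\le\delta_0$ such that, for every sufficiently small constant field $h<0$,
the solution satisfies $\inf_{t,x}m_1>-1$.
\end{lem}

For such a field, $y_*$ grows linearly, so the hypotheses of \cite{CF} on $h$ hold. Yet the
conclusions there, like \eqref{conv:m}--\eqref{conv:g}, would force $m(t,0)\to-e_1$.

\begin{proof}
By the change of variables of Section \ref{sec:prelim}, we may take $\gamma=0$. Let
$\zeta^\pm=(\pm Y,0)$ with $Y>L$ large. The map $w_*^+(|x|-Y)$ is within $Ce^{-Y}$ of $P(\zeta)$ in
$H^1$, and its energy is $2(1+\tanh Y)<4$. Choose a nearby magnetization $m_0\in e_1+H^3$ with
$E(m_0)=4-4c$ and $c>0$.

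From $2|\partial_xm_1|\le|\partial_xm|^2+1-m_1^2$ we get $E(m)\ge2(1-\min m_1)$. So, as long as
$E(m)\le4-2c$, we have $1+m_1\ge c$ and $\int(1-m_1)\le2E(m)/c\le8/c$. For constant $h$, the
quantity $E(m)+h\int(1-m_1)$ has time derivative $-\alpha\int|m\wedge H|^2\le0$. If $-c^2/4<h<0$,
this gives $E(m)\le4-4c+8|h|/c<4-2c$. By continuity, these bounds hold at all times.
\end{proof}

\section{Proof of the stability}\label{sec:stab}

\subsection{Preliminary results}\label{sec:prelim}

We first reduce to $\gamma=0$. The map $M=R_{\gamma x}m$ satisfies
\[
R_{\gamma x}H=\partial_{xx}M-\Gamma^2(M_2e_2+M_3e_3)+he_1 .
\]
Therefore $M(t/\Gamma^2,x/\Gamma)$ solves \eqref{llg} with $\gamma=0$ and field
$\Gamma^{-2}h(t/\Gamma^2)$. The spatial part of this change of variables is linear, fixes $e_1$ and
is an isomorphism of $H^1$. It sends $(y,\phi).w_*^\pm$ to the corresponding wall for $\gamma=0$,
with gauge $(\Gamma y,\phi+\gamma y)$. This map of gauges is a bi-Lipschitz automorphism of $G$,
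and it sends $g_*^\pm$ to the free gauges of the new problem. The numbers $h_0,\lambda,L,I_h$
become $h_0/\Gamma^2,\lambda/\Gamma^2,\Gamma L,\Gamma^2I_h$, while $\delta$ and $\kappa_0$ change
by bounded factors. Hence it suffices to prove Theorem \ref{th:main} when
\[
\gamma=0,\qquad\Gamma=1,\qquad|h|\le h_0<1,
\]
which we assume from now on. Constants $C$ depend only on $\alpha,h_0,\lambda$, unless stated
otherwise.

For $m\in\mathbb S^2$, let $n(m)=e_1-m_1m$ be the projection of $e_1$ on $m^\perp$, and set
\[
b^\pm=\partial_xm\mp n(m).
\]
The reflection $x\mapsto-x$ preserves \eqref{llg}. It exchanges the two walls, and it exchanges
$|b^+|$ and $|b^-|$. We therefore state each estimate for the right wall only.

Any wall $w=g^+.w_*^+$ solves $\partial_xw=n(w)$, and $|n(m)-n(w)|\le2|m-w|$. Thus
\begin{equation}\label{b:eps}
|b^+-\partial_x(m-w)|\le2|m-w| .
\end{equation}
Also, $|w_*^-+e_1|+|\partial_xw_*^-|\le4e^{-x}$ on $\R$. So if $R\ge0$, $\ell\in\R$, and
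$g^-=(y^-,\phi^-)$ has $y^-\le1-\ell$, then
\begin{equation}\label{tail}
\|P(g)-g^+.w_*^+\|_{H^1(-R,\infty)}\le Ce^{R-\ell}.
\end{equation}
Together with \eqref{b:eps}, this gives
\begin{equation}\label{b:P}
\|b^+\|_{L^2(-R,\infty)}\le3\|m-P(g)\|_{H^1}+Ce^{R-\ell}.
\end{equation}

In the next two propositions, $m\in C([0,T],e_1+H^3)$ is a solution of \eqref{llg}. Bounds on time
derivatives are meant for almost every $t$. The first proposition says that the defect decays, up
to a commutator term.

\begin{prop}[Localized decay of the defect]\label{prop:decay}
Let $R\ge1$. Let $\chi$ be the continuous function equal to $0$ on $(-\infty,-R]$, equal to $1$ on
$[0,\infty)$, and affine in between. If $\|b^+\|_{L^2(-R,\infty)}\le\theta\le1/2$ on $[0,T]$, then
\[
\frac{\mathrm d}{\mathrm dt}\|\chi b^+\|_{L^2}^2+2\alpha(1-h_0-\theta)\|\chi b^+\|_{L^2}^2
\le\frac{2\alpha+4/\alpha}{R^2}\,\|b^+\|_{L^2(-R,0)}^2 .
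\]
\end{prop}

The second says that the defect controls both the distance to a wall and the drift of its gauge.

\begin{prop}[Decomposition on a half-line]\label{prop:gauge}
There is $\eta_1>0$ with the following property. Let $\zeta^+\in G$ and
$\bar g^+=\zeta^++g_*^+=(\bar y,\bar\phi)$. Suppose that, on $[0,T]$,
\[
\bar y(t)\ge1\qquad\text{and}\qquad d(t):=\|m(t)-\bar g^+(t).w_*^+\|_{H^1(0,\infty)}\le\eta_1 .
\]
Then there is a Lipschitz gauge $g^+$, given by a formula that does not involve $T$, such that
\[
|g^+-\bar g^+|\le Cd,\qquad
\|m-g^+.w_*^+\|_{H^1(0,\infty)}+|\dot g^+-\dot g_*^+|\le C\|b^+\|_{L^2(0,\infty)} .
\]
\end{prop}

\subsection{The bootstrap argument}

\begin{proof}[Proof of Theorem \ref{th:main}, given Propositions \ref{prop:decay} and
\ref{prop:gauge}]
We will choose $R\ge1$ large and $\eta\in(0,1)$ small, and then $\delta_0$ small in terms of both.
In Steps 1 to 3 we assume that $m_0\in e_1+H^3$.

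\medskip
\emph{Step 1. Setting up the bootstrap.}
Let
\[
\ell(t)=L+y_*(t),\qquad\beta(t)=(\delta+e^{-L})e^{-\lambda t}+e^{-L}\kappa_0(t).
\]
By \eqref{hyp} and Lemma \ref{lem:kappa},
\begin{equation}\label{beta}
e^{-\ell(t)}\le\beta(t),\qquad\sup_{t\ge0}\beta(t)+\int_0^\infty\beta(t)\dd t\le C\delta_0 .
\end{equation}
We take $\delta_0<\eta$ so small that $e^{R-\ell(t)}\le\eta$ for all $t$. In particular,
$\ell\ge1$. The gauges $\bar g^\pm=\zeta^\pm+g_*^\pm$ have centres $\bar y^\pm$ with
$\pm\bar y^\pm\ge\ell$. Consider any $T<T_+$ such that
\begin{equation}\label{boot}
\|m(t)-P(\bar g(t))\|_{H^1}\le\eta\quad\text{on }[0,T].
\end{equation}
By continuity, this holds for small $T$. By \eqref{tail} and \eqref{b:P},
\[
\|m-\bar g^+.w_*^+\|_{H^1(0,\infty)}+\|b^+\|_{L^2(-R,\infty)}\le C\eta,
\]
and the reflected bound holds too. So for small $\eta$, both propositions apply to $m$ and to its
reflection, with $\theta=C\eta$.

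Proposition \ref{prop:gauge} provides gauges $g^\pm=(y^\pm,\phi^\pm)$ with
$|g^\pm-\bar g^\pm|\le C\eta\le1$. Hence $\pm y^\pm\ge\ell-1$. At time $0$, the same proposition
and \eqref{tail} give
\begin{equation}\label{g0}
|g^\pm(0)-\zeta^\pm|\le C(\delta+e^{-L}).
\end{equation}
Define
\[
N(t)=\int_\R\chi(x)^2|b^+|^2+\chi(-x)^2|b^-|^2\dd x .
\]
Proposition \ref{prop:gauge} and \eqref{tail} with $R=0$, used on each half-line, yield
\begin{equation}\label{control}
\|m-P(g)\|_{H^1}+\sum_\pm|\dot g^\pm-\dot g_*^\pm|\le C\bigl(\sqrt N+e^{-\ell}\bigr).
\end{equation}

\medskip
\emph{Step 2. Decay of $N$.}
By \eqref{b:P} and \eqref{control}, we have
$\|b^+\|_{L^2(-R,0)}\le C(\sqrt N+e^{R-\ell})$. The same bound holds for $\|b^-\|_{L^2(0,R)}$.
Adding Proposition \ref{prop:decay} to its reflection, we obtain
\[
\dot N+2\alpha(1-h_0-C\eta)N\le\frac C{R^2}\bigl(N+e^{2R-2\ell}\bigr),
\]
where $C$ does not depend on $R$ or $\eta$. Since $\lambda<\alpha(1-h_0)$, we can fix $R$ and
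$\eta$ so that
\[
2\alpha(1-h_0-C\eta)-CR^{-2}\ge2\lambda .
\]
From now on, constants may depend on this $R$. We have
$\dot N+2\lambda N\le Ce^{-2L}e^{-2y_*}$. Moreover, \eqref{b:P} applied to $\zeta$ gives
$\sqrt{N(0)}\le C(\delta+e^{-L})$. Integrating in time, we find $\sqrt N\le C\beta$. Thus
\eqref{control} becomes
\begin{equation}\label{final}
\|m-P(g)\|_{H^1}+\sum_\pm|\dot g^\pm-\dot g_*^\pm|\le C\beta\quad\text{on }[0,T].
\end{equation}

\medskip
\emph{Step 3. Closing the bootstrap.}
By \eqref{g0}, \eqref{final} and \eqref{beta}, we have $|g^\pm-\bar g^\pm|\le C\delta_0$ on
$[0,T]$. The map $P$ is Lipschitz from $G^2$ to $e_1+H^1$, because $\partial_xw_*^\pm$ and
$e_1\wedge w_*^\pm$ belong to $H^1$. Hence
\[
\|m-P(\bar g)\|_{H^1}\le C\delta_0\le\eta/2\quad\text{on }[0,T],
\]
provided that $\delta_0$ is small enough. By continuity, \eqref{boot} holds for every $T<T_+$. Then
$\|m(t)\|_{\cH^1}$ is bounded, so $T_+=\infty$ by Theorem \ref{th:lwp}, and \eqref{final} holds on
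$[0,\infty)$.

\medskip
\emph{Step 4. General data and convergence of the gauges.}
Replace $\delta_0$ by $\delta_0/2$, and let $m_0\in\cH^1$ be as in the theorem. Mollifying $m_0$
and projecting on $\mathbb S^2$, we obtain data $m_0^k\in e_1+H^3$ which converge to $m_0$ in
$H^1$. Steps 1 to 3 apply to them for large $k$. By \eqref{g0} and \eqref{final}, the corresponding
gauges are bounded at $t=0$ and uniformly Lipschitz. So a subsequence converges locally uniformly
to Lipschitz gauges $g^\pm$ on $[0,\infty)$.

By the continuity of the flow, $\|m-P(g)\|_{H^1}\le C\beta$ on $[0,T_+)$. As before, this forces
$T_+=\infty$, and \eqref{conv:m} follows. Passing to the limit in \eqref{final} also gives
\[
|(g^\pm-g_*^\pm)(t')-(g^\pm-g_*^\pm)(t)|\le C\int_t^{t'}\beta(s)\dd s\qquad(0\le t\le t').
\]
Since $\beta$ is integrable, $g^\pm-g_*^\pm$ has a limit $g_\infty^\pm$. Letting $t'\to\infty$
gives \eqref{conv:g}.
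\end{proof}

\section{Evolution of the defect}\label{sec:defect}

Here we prove Proposition \ref{prop:decay}. We write $n=n(m)$ and $b=b^+=\partial_xm-n$. Both are
tangent fields, that is, they are orthogonal to $m$.

For a tangent field $v$, let $Dv$ and $D_tv$ be the projections of $\partial_xv$ and $\partial_tv$
on $m^\perp$, and let $Jv=m\wedge v$. The map $J$ is a rotation by a right angle in $m^\perp$. It
commutes with $D$, because $\partial_xm\wedge v$ is parallel to $m$. For tangent fields $u$ and
$v$, we have $\partial_x(u\cdot v)=Du\cdot v+u\cdot Dv$, and likewise in $t$. Finally, the
definitions give
\begin{equation}\label{rules}
D_t\partial_xm=D\partial_tm,\qquad Dn=-m_1\partial_xm,\qquad D_tn=-m_1\partial_tm .
\end{equation}

\begin{lem}\label{lem:b}
With $b_1=b\cdot e_1$, we have
\begin{align}
\partial_tm&=(\alpha+J)\bigl((D-m_1)b+hn\bigr),\label{eq:m}\\
D_tb&=(\alpha+J)\bigl(D^2b-(1+b_1+hm_1)b\bigr).\label{eq:b}
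\end{align}
\end{lem}

\begin{proof}
The right-hand side of \eqref{llg} is $\alpha+J$ applied to the tangential part of $H$. Since
$H=\partial_{xx}m-m+(m_1+h)e_1$, this tangential part is $D\partial_xm+m_1n+hn$. By \eqref{rules},
$(D-m_1)b=D\partial_xm+m_1n$. This proves \eqref{eq:m}.

Next, \eqref{rules} gives $D_tb=(D+m_1)\partial_tm$ and $(D+m_1)n=-m_1b$. Since
$\partial_xm_1=b_1+1-m_1^2$, we also have
\[
(D+m_1)(D-m_1)b=D^2b-(\partial_xm_1+m_1^2)b=D^2b-(1+b_1)b .
\]
Applying $D+m_1$ to \eqref{eq:m} now gives \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $f=\chi b$, and let $\|\cdot\|$ be the norm of $L^2(\R)$. We take the scalar product of
\eqref{eq:b} with $\chi^2b$ and integrate by parts. Using $D(\chi^2b)=\chi(Df+\chi'b)$,
$\chi Db=Df-\chi'b$ and $Jv\cdot v=0$, we get
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|f\|^2
&=-\int(Df+\chi'b)\cdot(\alpha+J)(Df-\chi'b)-\alpha\int(1+b_1+hm_1)|f|^2\\
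&\le-\alpha\|Df\|^2+\alpha\|\chi'b\|^2+2\|Df\|\,\|\chi'b\|
-\alpha(1-h_0)\|f\|^2+\alpha\int|b||f|^2 .
\end{align*}
We have $2\|Df\|\,\|\chi'b\|\le\frac\alpha2\|Df\|^2+\frac2\alpha\|\chi'b\|^2$. For the cubic term,
note that $f$ is supported in $[-R,\infty)$ and that
$\|f\|_{L^\infty}^2\le2\int|f\cdot Df|\le\|f\|^2+\|Df\|^2$. Hence
\[
\int|b||f|^2\le\theta\|f\|\,\|f\|_{L^\infty}\le\theta\bigl(\|f\|^2+\|Df\|^2\bigr).
\]
Since $\theta\le1/2$, the terms in $\|Df\|^2$ have a nonpositive sum. We conclude using
$\|\chi'b\|=R^{-1}\|b\|_{L^2(-R,0)}$.
\end{proof}

\section{Proof of the decomposition on a half-line}\label{sec:gauge}

Here we prove Proposition \ref{prop:gauge}. We keep the notation of Section \ref{sec:defect} and
drop the superscript $+$. Set $B(t)=\|b(t)\|_{L^2(0,\infty)}$. By \eqref{b:eps}, $B\le3\eta_1$.

\medskip
\emph{Step 1. A chart near the centre of the wall.}
Consider the Mercator parametrization of the sphere,
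\[
\Pi(r+i\varphi)=\Bigl(\tanh r,\ \frac{\cos\varphi}{\cosh r},\ \frac{\sin\varphi}{\cosh r}\Bigr).
\]
We identify a gauge $(y,\phi)$ with the complex number $-y+i\phi$ modulo $2\pi i$, and we lift
$\bar g$ continuously to $\mathbb C$. Then
\[
g.w_*(x)=\Pi(x+g),\qquad\dot{\bar g}=\dot g_*=(\alpha-i)h .
\]
We have $\partial_r\Pi=n(\Pi)$, $\partial_\varphi\Pi=-\Pi\wedge n(\Pi)$ and $|n(\Pi)|=1/\cosh r$.
So $\Pi$ is $1$-Lipschitz, and it is a local diffeomorphism with uniform bounds on the strip
$|r|\le2$. If we let $i$ act on tangent vectors as $-J$, the differential of $\Pi$ is
$c\mapsto cn$, for $c\in\mathbb C$.

Let $K_t=[\bar y(t)-1,\bar y(t)+1]\subset[0,\infty)$. On $K_t$, we have
$|\operatorname{Re}(x+\bar g)|\le1$ and $|m-\Pi(x+\bar g)|\le Cd$. If $\eta_1$ is small, we can
therefore write
\[
m=\Pi(z),\qquad|z-x-\bar g|\le Cd\qquad(x\in K_t),
\]
where $z(t,x)$ is as regular as $m$. Let $p=\partial_xz-1$. Then $\partial_xm=(1+p)n$ and $b=pn$,
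so that
\begin{equation}\label{p}
\|p\|_{L^2(K_t)}\le CB .
\end{equation}
By \eqref{rules}, $Dn=-m_1(1+p)n$. Hence \eqref{eq:m} reads
\begin{equation}\label{eq:z}
\partial_tz=(\alpha-i)\bigl(\partial_xp-m_1(2+p)p+h\bigr).
\end{equation}

\medskip
\emph{Step 2. The gauge.}
Fix a nonnegative $\psi\in C_c^\infty(-1,1)$ with integral $1$, and define
\begin{equation}\label{def:g}
g(t)=\int\psi(x-\bar y(t))\,\bigl(z(t,x)-x\bigr)\dd x .
\end{equation}
This function is Lipschitz, and $|g-\bar g|\le Cd$. We differentiate it, using \eqref{eq:z} and
$\dot{\bar y}=-\alpha h$, and integrate by parts. With $\psi$ and $\psi'$ evaluated at $x-\bar y$,
we obtain
\[
\dot g=\int\psi\,(\partial_tz-\alpha hp)\dd x
=(\alpha-i)h-\int\Bigl[(\alpha-i)\bigl(\psi'+\psi m_1(2+p)\bigr)+\alpha h\psi\Bigr]p\dd x .
\]
By \eqref{p}, it follows that $|\dot g-\dot g_*|\le C(B+B^2)\le CB$.

\medskip
\emph{Step 3. The remainder.}
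Fix $t$, and let $w=g.w_*$ and $\e=m-w$. On $K_t$, the function $z-x-g$ has derivative $p$, and its
mean against $\psi(x-\bar y)$ is zero. Since $\Pi$ is $1$-Lipschitz,
\begin{equation}\label{core}
|\e|\le|z-x-g|\le\|p\|_{L^1(K_t)}\le CB\quad\text{on }K_t .
\end{equation}

To go beyond $K_t$, we use $\partial_x\e=b-(m_1m-w_1w)$. Since $|m|=|w|=1$,
\[
\e\cdot(m_1m-w_1w)=(m_1+w_1)(1-m\cdot w)=\tfrac12(m_1+w_1)|\e|^2 .
\]
Therefore
\[
\partial_x|\e|^2+(m_1+w_1)|\e|^2=2\,\e\cdot b .
\]
On $(0,\infty)$, both $m_1$ and $w_1$ are within $C\eta_1$ of $\tanh(x-\bar y)$, and
$\tanh1>1/2$. So for small $\eta_1$, we have $m_1+w_1\ge1$ on $[\bar y+1,\infty)$ and
$m_1+w_1\le-1$ on $[0,\bar y-1]$. As $2|\e||b|\le\frac12|\e|^2+2|b|^2$, we get
\[
\pm\partial_x|\e|^2+\tfrac12|\e|^2\le2|b|^2,
\]
with the sign $+$ on the first interval and the sign $-$ on the second. Integrating over each of
them gives
\[
\frac12\int_{(0,\infty)\setminus K_t}|\e|^2\dd x\le|\e(\bar y+1)|^2+|\e(\bar y-1)|^2+2B^2 .
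\]
With \eqref{core}, this shows that $\|\e\|_{L^2(0,\infty)}\le CB$. Finally,
$|\partial_x\e|\le|b|+2|\e|$ by \eqref{b:eps}. Hence $\|\e\|_{H^1(0,\infty)}\le CB$, which
completes the proof of Proposition \ref{prop:gauge}. \qed

\end{document}
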